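# A short proof that optimizers of Riesz means converge to a ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frank and Larson proved that convex sets, and disjoint unions of convex sets, that almost optimize Riesz means of Dirichlet or Neumann eigenvalues converge to a ball in the high-energy limit. We give a short proof for their full range of exponents. It applies Fatou's lemma to the local spectral density and relies only on textbook facts.

## 1. Introduction

### The theorem

Fix a boundary condition. Put $\sigma=-1$ in the Dirichlet case and $\sigma=+1$ in the Neumann case, and let $H_\Omega$ be the corresponding realization of $-\Delta$. Let $\mathcal C_m$ be the class of nonempty bounded open convex subsets of $\mathbb R^m$. Let $\widetilde{\mathcal C}_d$ be the class of nonempty open sets whose components belong to $\mathcal C_d$.

We write $P(\Omega)=\mathcal H^{d-1}(\partial\Omega)$, $\delta_\Omega(x)=\operatorname{dist}(x,\Omega^c)$ and $r(\Omega)=\sup\delta_\Omega$. As in [1], open sets are compared in the complementary Hausdorff distance, which equals $\|\delta_\Omega-\delta_{\Omega'}\|_\infty$. The centered ball of unit volume is $B$.

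For $\beta\ge0$ let $f_\beta(E)=(1-E)_+^\beta$, with $f_0=\mathbf 1_{[0,1)}$. For $\Omega\subset\mathbb R^m$ define
$$
L_{\beta,m}=(2\pi)^{-m}\int_{\mathbb R^m}f_\beta(|\xi|^2)\,d\xi,\qquad
D_\beta(\Omega)=\sigma\bigl(\operatorname{Tr}f_\beta(H_\Omega)-L_{\beta,m}|\Omega|\bigr).
$$
By scaling, the Riesz means are
$$
\operatorname{Tr}(H_\Omega-\lambda)_-^\beta=L_{\beta,m}|\Omega|\lambda^{\beta+m/2}+\sigma\lambda^\beta D_\beta(\sqrt\lambda\,\Omega).\tag{1}
$$
The critical exponent of [1, 2] is $\gamma_m=\inf\{\beta\ge0: D_\beta\ge0\text{ on }\mathcal C_m\}$. The explicit spectrum of an interval gives $\gamma_1=0$.

**Theorem (Frank–Larson).** *Let $d\ge2$ and $\gamma>0$. Assume one of the following:*

* *(a) $\mathcal A=\mathcal C_d$, and either $\gamma\ge\frac12$ or $\gamma>\gamma_{d-1}-\frac12$;*
* *(b) $\mathcal A=\widetilde{\mathcal C}_d$, and either $\gamma\ge1$ or $\gamma>\gamma_d$.*

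*Let $M(\lambda)$ be the supremum (Dirichlet) or infimum (Neumann) of $\operatorname{Tr}(H_\Omega-\lambda)_-^\gamma$ over $\Omega\in\mathcal A$ with $|\Omega|=1$. Suppose that $\lambda_j\to\infty$, $\Omega_j\in\mathcal A$, $|\Omega_j|=1$ and*
$$
\operatorname{Tr}(H_{\Omega_j}-\lambda_j)_-^\gamma=M(\lambda_j)+o\bigl(\lambda_j^{\gamma+(d-1)/2}\bigr).
$$
*Then, up to translations, $\Omega_j\to B$ in the Hausdorff distance. Moreover,*
$$
M(\lambda)=\operatorname{Tr}(H_B-\lambda)_-^\gamma+o\bigl(\lambda^{\gamma+(d-1)/2}\bigr)\qquad(\lambda\to\infty).\tag{2}
$$

This contains all four main theorems of [1]. Case (a) gives Theorem 1.1 there, since $\gamma_1=0$, and Theorem 1.3, whose hypothesis implies $\gamma_{d-1}\le\frac12$. Case (b) gives Theorem 1.2, and Theorem 1.4, whose hypothesis implies $\gamma_d=0$. The general forms, Theorems 3.2(a) and 4.2(a) of [1], are also included.

### Previous work

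The convex Dirichlet problem with $\gamma\ge1$ was treated by Larson [6] and Frank–Larson [5]. Case (a) is proved in [2] and case (b) in [1]. That proof, the only one we know, rests on three substantial results:

1. A uniform two-term Weyl estimate for convex sets [3]. It uses quantitative Tauberian theorems, Riesz's convexity theorem, the Dirichlet analysis of [5] and the Neumann heat kernel expansion of [4].
2. A partially semiclassical Weyl law for collapsing convex sets [2].
3. Improved Berezin–Li–Yau and Kröger inequalities [2], based on a quantitative uncertainty principle. They lead to $\gamma_d<1$, which is used at the endpoints $\gamma=\frac12$ and $\gamma=1$. Case (b) also uses two-term inequalities from [2].

A recent preprint of Tang and Wang [18] on Pólya's conjecture gives $\gamma_2=0$ in the Dirichlet case. It bears on when the hypotheses hold, and we do not use it.

### What is new

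The new contribution is the proof, which uses none of these three results. We write $D_\gamma(\Omega)$ as the integral of a local density and make two observations.

* The density is continuous under local convergence of convex sets, by a short weak-compactness argument. This one lemma handles both thick sets, which look like half-spaces near most boundary points, and thin sets, which look like cylinders.
* Except for the ball, only lower bounds on $D_\gamma$ are needed, so Fatou's lemma suffices. In particular, the Neumann spectral function near corners, a main difficulty in [3, 4], needs no estimate beyond being nonnegative.

The endpoint exponents then require only that the Berezin–Li–Yau and Kröger inequalities be strict. The argument is qualitative. It does not give the error rates of [3], and we do not discuss the complementary results of [1, 2] on subcritical exponents.

### Background facts

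Besides the spectral theorem, the coarea formula and finite propagation speed in $\mathbb R^d$, we use the following.

**(F1) Heat kernels** [10, Example 2.1.8 and Theorem 2.4.4]. The Dirichlet heat kernel of any open set satisfies $k_t(x,x)\le(4\pi t)^{-d/2}$. The Neumann heat kernel of the ball of radius one satisfies $k_t(x,x)\le Ct^{-d/2}$ for $0<t\le1$.

**(F2) Convex geometry** [17]. Perimeter is monotone under inclusion of convex sets. For given volume it is minimized exactly by balls. By John's theorem, each $\Omega\in\mathcal C_d$ satisfies, after a rigid motion, $\mathcal E\subset\Omega\subset d\,\mathcal E$, where $\mathcal E=\{\sum x_i^2/a_i^2<1\}$ and $a_1\le\dots\le a_d$. By Blaschke's theorem, any sequence in $\mathcal C_d$ lying between two fixed centered balls has a subsequence $K_j$ with $(1-\varepsilon_j)K\subset K_j\subset(1+\varepsilon_j)K$, where $K\in\mathcal C_d$ and $\varepsilon_j\to0$. Volumes and perimeters then converge.

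**(F3) Sobolev spaces.** If $\Omega$ is open and convex, restrictions of $C_c^\infty(\mathbb R^d)$ functions are dense in $H^1(\Omega)$. Also, a function in $H^1(\mathbb R^d)$ vanishing a.e. outside $\Omega$ belongs to $H_0^1(\Omega)$. Both facts follow by dilating about an interior point, cutting off and mollifying.

Throughout, $D=D_\gamma$, $L=L_{\gamma,d}$ and $\kappa=\frac14L_{\gamma,d-1}$. With the convention $L_{\beta,0}=1$, scaling and Fubini's theorem give
$$
(2\pi)^{-n}\int_{\mathbb R^n}f_\beta(E+|\eta|^2)\,d\eta=L_{\beta,n}f_{\beta+n/2}(E),\qquad L_{\beta,m+n}=L_{\beta,n}L_{\beta+n/2,m}.\tag{3}
$$

For $\omega\in\mathcal C_{d-1}$, separation of variables, Riemann sums and (3) show that
$$
\ell^{-1}D_\beta(\omega\times(0,\ell))\to L_{\beta,1}D_{\beta+1/2}(\omega)\qquad(\ell\to\infty).
$$
Hence $\gamma_{d-1}\le\gamma_d+\frac12$, as noted in [2]. So the condition on $\gamma$ in (b) implies the one in (a).

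## 2. Strict inequalities

The following proof keeps track of strictness in the classical arguments of Berezin, Li–Yau, Kröger and Laptev [8, 13, 11, 12] and of Aizenman–Lieb [7].

**Lemma 1.**

*(i) If $\beta\ge1$ or $\beta>\gamma_m$, then $D_\beta(\omega)>0$ for every $\omega\in\mathcal C_m$.*

*(ii) There is $h_0=h_0(d,\gamma)>0$ such that $D(\omega)\ge L|\omega|$ whenever $\omega\in\mathcal C_d$ lies in a slab of width $h\le h_0$.*

*Proof.* (i) Let $\beta\ge1$, so that $f_\beta$ is convex. Let $u_k$ be an orthonormal eigenbasis of $H_\omega$ with eigenvalues $E_k$, and put
$$
w_k(\xi)=(2\pi)^{-m}\Bigl|\int_\omega u_k(x)e^{-i\xi\cdot x}\,dx\Bigr|^2 .
$$
Then $\int w_k=1$ and $\sum_kw_k(\xi)=(2\pi)^{-m}|\omega|$. Each $w_k$ is real analytic, hence positive a.e.

In the Dirichlet case $\int|\xi|^2w_k=E_k$, so Jensen's inequality gives $f_\beta(E_k)\le\int f_\beta(|\xi|^2)w_k$. This is strict when $E_k\ge1$. Summing over $k$ gives $D_\beta(\omega)>0$.

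In the Neumann case $e^{i\xi\cdot x}$ lies in the form domain, so $\sum_kE_kw_k(\xi)=(2\pi)^{-m}|\omega||\xi|^2$. Jensen's inequality gives, for every $\xi$,
$$
(2\pi)^{-m}|\omega|f_\beta(|\xi|^2)\le\sum_kf_\beta(E_k)w_k(\xi).\tag{4}
$$
This is strict for a.e. $\xi$ with $|\xi|>1$, because $E_1=0$. Integrating gives $D_\beta(\omega)>0$.

Now let $\beta>\gamma_m$. Choose $0\le\theta<\beta$ with $D_\theta\ge0$ on $\mathcal C_m$. The beta integral gives $f_\beta(E)=c\int_0^1(1-t)^{\beta-\theta-1}t^\theta f_\theta(E/t)\,dt$ with $c>0$. Hence
$$
D_\beta(\omega)=c\int_0^1(1-t)^{\beta-\theta-1}t^\theta D_\theta(\sqrt t\,\omega)\,dt .
$$
The integrand is nonnegative. It is positive for small $t$, since then $\operatorname{Tr}f_\theta(H_{\sqrt t\omega})$ is $0$ (Dirichlet) or at least $1$ (Neumann).

(ii) In the Dirichlet case $E_1\ge\pi^2/h^2$, so the trace vanishes if $h\le\pi$. In the Neumann case let the slab be $\{0<x_1<h\}$. By Plancherel and Cauchy–Schwarz,
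$$
\int_{\mathbb R^{d-1}}w_k(0,\xi')\,d\xi'=\frac1{2\pi}\int\Bigl|\int \mathbf 1_\omega u_k\,dx_1\Bigr|^2dx'\le\frac h{2\pi}.
$$
Integrate (4), with $\beta=\max(\gamma,1)$, over the hyperplane $\xi_1=0$. Since $f_\gamma\ge f_\beta$, we get $\operatorname{Tr}f_\gamma(H_\omega)\ge L_{\beta,d-1}|\omega|/h$. This is at least $2L|\omega|$ for small $h$. ∎

## 3. The local density

For $\Omega\in\mathcal C_d$, with eigenvalues $E_k$ and orthonormal eigenfunctions $u_k$, put
$$
e_\Omega(x)=\sum_kf_\gamma(E_k)|u_k(x)|^2,\qquad q_\Omega=\sigma(e_\Omega-L).
$$
Then $D(\Omega)=\int_\Omega q_\Omega$. We use the same definitions for two kinds of unbounded sets, replacing the sum by the integral over their explicit generalized eigenfunctions.

**Cylinders.** Let $\omega\in\mathcal C_m$ have eigenfunctions $v_k$, and let $m+n=d$. On $\omega\times\mathbb R^n$ we use $(2\pi)^{-n/2}v_k(x)e^{i\eta\cdot y}$. By (3),
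$$
\int_\omega q_{\omega\times\mathbb R^n}(x,0)\,dx=L_{\gamma,n}D_{\gamma+n/2}(\omega).\tag{5}
$$

**The half-space.** On $\mathbb R^d_+=\{x_d>0\}$ we use $2(2\pi)^{-d/2}e^{i\xi'\cdot x'}\sin(\xi_dx_d)$ for $\xi_d>0$, with cosine instead of sine in the Neumann case. In both cases $q_{\mathbb R^d_+}(x)=b(x_d)$, where
$$
b(s)=(2\pi)^{-d}\int_{\mathbb R^d} f_\gamma(|\xi|^2)\cos(2s\xi_d)\,d\xi=\frac{L_{\gamma,d-1}}{2\pi}\int_{\mathbb R}f_{\gamma+(d-1)/2}(\eta^2)\cos(2s\eta)\,d\eta.\tag{6}
$$

Say that $\Omega_j\to\Omega$ *locally* if each compact subset of $\Omega$ eventually lies in $\Omega_j$, and each point outside $\overline\Omega$ eventually lies outside $\Omega_j$. For convex $\Omega$ this implies $\mathbf 1_{\Omega_j}\to\mathbf 1_\Omega$ a.e.

**Lemma 2 (continuity).** *Let $\Omega$ be a set in $\mathcal C_d$, a cylinder or the half-space. If $\Omega_j\in\mathcal C_d$ and $\Omega_j\to\Omega$ locally, then $q_{\Omega_j}(x)\to q_\Omega(x)$ for every $x\in\Omega$.*

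*Proof.* We first express the density as a matrix element. Translate so that $x=0$. Fix a radial $\phi\ge0$ in $C_c^\infty$ with $\int\phi=1$, supported in a closed centered ball of radius less than $1$ inside $\Omega$.

If $-\Delta u=Eu$ near that ball, the spherical mean of $u$ is the regular solution of the radial equation with value $u(0)$ at the origin. It therefore equals the spherical mean of $u(0)\cos(\sqrt E\,y_1)$. Thus
$$
\int\phi u=c(E)u(0),\qquad c(E)=\int\phi(y)\cos(\sqrt E\,y_1)\,dy,
$$
and $c>0$ on $[0,1]$. Set $G=f_\gamma/c^2$ on $[0,1]$ and $G=0$ on $(1,\infty)$. This function is continuous because $\gamma>0$. Expanding in (generalized) eigenfunctions gives
$$
e_U(0)=\langle\phi,G(H_U)\phi\rangle\quad\text{for }U=\Omega,\text{ and for }U=\Omega_j\text{ with }j\text{ large}.\tag{7}
$$

Next we prove resolvent convergence by the standard argument of Mosco [15]. Let $S_j=(1+H_{\Omega_j})^{-1}\oplus0$ and $S=(1+H_\Omega)^{-1}\oplus0$ on $L^2(\mathbb R^d)$. For real $h\in L^2(\mathbb R^d)$ let $v_j=S_jh$. Let $W_j$ equal $(v_j,\nabla v_j)$ on $\Omega_j$ and zero elsewhere. Then $\|W_j\|_2^2=\langle h,v_j\rangle$, so $\|W_j\|_2\le\|h\|_2$.

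Any weak limit point $W$ vanishes a.e. outside $\Omega$ and has the form $(v,\nabla v)$ in $\Omega$, with $v\in H^1(\Omega)$. In the Dirichlet case the $v_j$ are bounded in $H^1(\mathbb R^d)$, so $v\in H_0^1(\Omega)$ by (F3). Take $\chi\in C_c^\infty(\Omega)$ (Dirichlet) or $\chi\in C_c^\infty(\mathbb R^d)$ (Neumann). For large $j$,
$$
\int W_j\cdot(\chi,\nabla\chi)=\int_{\Omega_j}h\chi .
$$
Passing to the limit and using the density of these test functions gives $v=Sh$. So the whole sequence $W_j$ converges weakly to $W$. Moreover $\|W_j\|_2^2=\langle h,v_j\rangle\to\langle h,Sh\rangle=\|W\|_2^2$, so it converges in norm.

Thus $S_j\to S$ strongly. Since $0\le S_j\le1$, polynomial approximation gives $g(S_j)\to g(S)$ strongly for every $g\in C[0,1]$. Take $g(t)=G(1/t-1)$, with $g(0)=0$, and use (7). ∎

To apply Fatou's lemma we need an integrable bound. The next estimate is a form of [3, Theorem 2.1]. We prove it directly by combining Levitan's wave equation method (see [16]) with one-sided band-limited approximation in the manner of Beurling and Selberg (see [19]).

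**Lemma 3 (decay).** *Let $\alpha=\min(\gamma,1)$. There is $C=C(d,\gamma)$ such that*
$$
q_\Omega(x)\ge-C(1+\delta_\Omega(x))^{-1-\alpha}\qquad\text{for all }\Omega\in\mathcal C_d,\ x\in\Omega.
$$
*If $\Omega$ is a ball of radius at least $1$, then also $|q_\Omega|\le C(1+\delta_\Omega)^{-1-\alpha}$.*

*Proof.* Since $0\le f_\gamma(E)\le e^{1-E}$, we have $0\le e_\Omega(x)\le 3k_1(x,x)$. By (F1) and scaling, $e_\Omega\le C$ in the Dirichlet case, and in the Neumann case for balls of radius at least $1$. For any set in the Neumann case, $q_\Omega\ge-L$. This proves both claims where $\delta_\Omega(x)\le2$. It remains to show that
$$
|e_\Omega(x)-L|\le CT^{-1-\alpha}\qquad\text{if }T:=\delta_\Omega(x)/2\ge1.
$$

*Step 1: approximation.* Let $F(\tau)=f_\gamma(\tau^2)$ for $\tau\in\mathbb R$. Choose a real even Schwartz function $\rho$ whose Fourier transform $\hat\rho(t)=\int\rho(s)e^{-ist}ds$ equals $1$ near $0$ and is supported in $[-\frac12,\frac12]$. Then $\int\rho=1$ and all higher moments of $\rho$ vanish. Put $F_T(\tau)=\int F(\tau+s/T)\rho(s)\,ds$. We claim that
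$$
|F_T(\tau)-F(\tau)|\le CT^{-\alpha}(1+Ta)^{-d-1},\qquad a:=\bigl||\tau|-1\bigr|.\tag{8}
$$

For $Ta\le1$ this holds because $F$ is $\alpha$-Hölder on $\mathbb R$. Suppose $Ta>1$. On $[\tau-a/2,\tau+a/2]$ we have $|F^{(k)}|\le Ca^{\alpha-k}$ for $1\le k\le d+2$. If $Q(h)$ is the Taylor polynomial of $F(\tau+h)$ of degree $d+1$, then
$$
|F(\tau+h)-Q(h)|\le Ca^{\alpha-d-2}|h|^{d+2}\qquad\text{for all }h\in\mathbb R.
$$
For $|h|\le a/2$ this is Taylor's theorem. For $|h|>a/2$, the right side dominates both $|F(\tau+h)-F(\tau)|\le C|h|^\alpha$ and each nonconstant term of $Q$. Now set $h=s/T$ and integrate against $\rho$. The moment conditions give $|F_T(\tau)-F(\tau)|\le CT^{-\alpha}(Ta)^{\alpha-d-2}$. Since $\alpha\le1$, (8) follows.

The even function $\psi=\rho^2*(1+|\cdot|)^{-d-1}$ is comparable to $(1+|\cdot|)^{-d-1}$, and $\hat\psi$ is supported in $[-1,1]$. Define
$$
g_\pm(\tau)=F_T(\tau)\pm C'T^{-\alpha}\bigl[\psi(T(\tau-1))+\psi(T(\tau+1))\bigr].
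$$
These functions are even, and their Fourier transforms are continuous and supported in $[-T,T]$. By (8), $g_-\le F\le g_+$ for a suitable $C'=C'(d,\gamma)$. Using $\tau\le1+T|\tau-1|$, we also get
$$
\int_{\mathbb R^d}(g_+-g_-)(|\xi|)\,d\xi\le CT^{-\alpha}\int_0^\infty\frac{\tau^{d-1}\,d\tau}{(1+T|\tau-1|)^{d+1}}\le CT^{-1-\alpha}.\tag{9}
$$

*Step 2: comparison with $\mathbb R^d$.* Let $\phi\ge0$ be smooth, with integral $1$ and support within distance $\varepsilon<1$ of $x$. For $|t|\le T$, the free wave $\cos(t\sqrt{H_{\mathbb R^d}})\phi$ is supported in a fixed compact subset of $\Omega$. It therefore satisfies the boundary condition, and by uniqueness it equals $\cos(t\sqrt{H_\Omega})\phi$. Since $g_\pm(\tau)=\frac1{2\pi}\int_{-T}^T\hat g_\pm(t)\cos(t\tau)\,dt$, we obtain
$$
\langle\phi,g_\pm(\sqrt{H_\Omega})\phi\rangle=(2\pi)^{-d}\int g_\pm(|\xi|)|\hat\phi(\xi)|^2\,d\xi .
$$
The number $\langle\phi,f_\gamma(H_\Omega)\phi\rangle$ lies between these two values. Letting $\varepsilon\to0$, we find that $e_\Omega(x)$ lies between the two numbers $(2\pi)^{-d}\int g_\pm(|\xi|)\,d\xi$. So does $L$, and (9) finishes the proof. ∎

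Balls of growing radius tangent to $\partial\mathbb R^d_+$ at the origin converge locally to $\mathbb R^d_+$. So Lemmas 2 and 3 show that the even function $b$ is integrable. Fourier inversion in (6) then gives
$$
\int_0^\infty b(s)\,ds=\tfrac14L_{\gamma,d-1}=\kappa.\tag{10}
$$

## 4. Thick sets

**Proposition 4.** *If $\Omega_j\in\mathcal C_d$ and $r_j=r(\Omega_j)\to\infty$, then*
$$
\liminf_{j\to\infty} \frac{D(\Omega_j)}{P(\Omega_j)}\ge\kappa .
$$
*If the $\Omega_j$ are balls, the quotient converges to $\kappa$.*

Comparison with a half-space near most boundary points also underlies [9, 4]. We locate such points by a rolling-ball argument going back to McMullen [14].

*Proof.* Write $\delta_j,q_j,P_j$ for the quantities attached to $\Omega_j$. Since $|\nabla\delta_j|=1$ a.e. in $\Omega_j$, the coarea formula gives
$$
\frac{D(\Omega_j)}{P_j}=\int_0^\infty I_j(s)\,ds,\qquad I_j(s)=\frac1{P_j}\int_{\{\delta_j=s\}}q_j\,d\mathcal H^{d-1}.
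$$
The function $\delta_j$ is concave on $\Omega_j$. For $0<s<r_j$, the set $\{\delta_j=s\}$ is thus the boundary of a convex subset of $\Omega_j$ and has area at most $P_j$. For $s>r_j$ it is empty. By Lemma 3, $I_j(s)\ge-C(1+s)^{-1-\alpha}$ for a.e. $s$. By Fatou's lemma and (10), it suffices to show that $\liminf I_j(s)\ge b(s)$ for each fixed $s>0$.

Put $R_j=\sqrt{r_j}$, and take $j$ so large that $s<R_j<r_j$. Define
$$
K_j=\{\delta_j\ge R_j\},\qquad \Gamma_j=\{x:\delta_j(x)=s,\ \operatorname{dist}(x,K_j)=R_j-s\}.
$$

*The set $\Gamma_j$ fills most of the level set.* Place the center of a largest inscribed ball at the origin. By convexity $K_j\supset(1-R_j/r_j)\Omega_j$, so $P(K_j)\ge(1-o(1))P_j$.

Let $z\in\partial K_j$, and let $y\in\partial\Omega_j$ be nearest to $z$, so that $|y-z|=R_j$. Let $x\in[y,z]$ have distance $s$ from $y$. Because $\delta_j$ is $1$-Lipschitz, $x\in\Gamma_j$ and $z$ is the point of $K_j$ nearest to $x$. So the nearest-point projection onto the convex set $K_j$ maps $\Gamma_j$ onto $\partial K_j$. This projection is $1$-Lipschitz, whence
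$$
(1-o(1))P_j\le\mathcal H^{d-1}(\Gamma_j)\le\mathcal H^{d-1}(\{\delta_j=s\})\le P_j.\tag{11}
$$

*On $\Gamma_j$ we have $q_j\to b(s)$ uniformly.* Take any $x_j\in\Gamma_j$, with nearest points $y_j\in\partial\Omega_j$ and $z_j\in K_j$. Then
$$
R_j\le|y_j-z_j|\le|y_j-x_j|+|x_j-z_j|=R_j.
$$
So $x_j\in[y_j,z_j]$, and the ball of radius $R_j$ about $z_j$ touches $\partial\Omega_j$ from inside at $y_j$. A supporting hyperplane of $\Omega_j$ at $y_j$ must be tangent to this ball. After a rigid motion, with $\mathbf n=(0,\dots,0,1)$, we therefore have
$$
x_j=s\mathbf n,\qquad\{x:|x-R_j\mathbf n|<R_j\}\subset\Omega_j\subset\mathbb R^d_+ .
$$
These sets converge locally to $\mathbb R^d_+$, so $q_j(x_j)\to b(s)$ by Lemma 2. As the $x_j$ were arbitrary, the convergence is uniform.

By (11), the contribution of $\Gamma_j$ to $I_j(s)$ tends to $b(s)$. The rest of the level set has area $o(P_j)$, and $q_j\ge-C$ there. Hence $\liminf I_j(s)\ge b(s)$.

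For balls, the two-sided bound in Lemma 3 gives $I_j(s)\to b(s)$ and permits dominated convergence. ∎

## 5. Thin sets

**Proposition 5.** *Let $\gamma$ satisfy the condition in (a), and let $\Omega_j\in\mathcal C_d$ have bounded inradii. Assume either that $|\Omega_j|\to\infty$ or that $\gamma$ satisfies the condition in (b). Then*
$$
\liminf_{j\to\infty} \frac{D(\Omega_j)}{|\Omega_j|}>0 .
$$

The rescaling and the integral over cross-sections below are those of [2]. Here the required limit inequality follows directly from Lemma 2.

*Proof.* It suffices to show that every subsequence has a further subsequence with positive lower limit. Put $\Omega_j$ in the position given by John's theorem, with semiaxes $a_{j,1}\le\dots\le a_{j,d}$. We may assume that each semiaxis converges in $[0,\infty]$. The first is bounded, since $a_{j,1}\le r(\Omega_j)$. If it tends to $0$, Lemma 1(ii) finishes the proof.

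Otherwise the first $m\ge1$ semiaxes have positive finite limits, and the other $n=d-m$ tend to infinity. If $|\Omega_j|\to\infty$, then $n\ge1$. Let $A_j=\operatorname{diag}(a_{j,m+1},\dots,a_{j,d})$ and
$$
K_j=\{(x,y)\in\mathbb R^m\times\mathbb R^n:(x,A_jy)\in\Omega_j\}.
$$
These sets lie between two fixed centered balls. So we may assume that $K_j\to K\in\mathcal C_d$ as in (F2).

Fix $y$ for which $K^y=\{x:(x,y)\in K\}$ is nonempty. Since $A_j^{-1}\to0$,
$$
\Omega_j-(0,A_jy)=\{(x,y'):(x,y+A_j^{-1}y')\in K_j\}\longrightarrow K^y\times\mathbb R^n\quad\text{locally}.
$$
For the exterior points we use here that $x\notin\overline{K^y}$ implies $(x,y)\notin\overline K$, which holds by convexity. Lemma 2 now gives
$$
q_{\Omega_j}(x,A_jy)\to q_{K^y\times\mathbb R^n}(x,0)\qquad\text{for every }(x,y)\in K.
$$
We have $q_{\Omega_j}\ge-C$ by Lemma 3, the $K_j$ lie in a fixed ball, and $\mathbf 1_{K_j}\to\mathbf 1_K$ a.e. Fatou's lemma and (5) therefore yield
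$$
\liminf_{j\to\infty}\frac{D(\Omega_j)}{|\Omega_j|}
=\liminf_{j\to\infty}\frac1{|K_j|}\int_{K_j}q_{\Omega_j}(x,A_jy)\,dx\,dy
\ge\frac{L_{\gamma,n}}{|K|}\int_{\{y:K^y\ne\emptyset\}}D_{\gamma+n/2}(K^y)\,dy .
$$
For $n=0$ the right side means $D(K)/|K|$.

The integrand is positive by Lemma 1(i). Indeed, for $n\ge2$ we have $\gamma+n/2>1$. For $n=1$ we use the condition in (a), and for $n=0$ the condition in (b). ∎

## 6. Proof of the Theorem

Let $p(v)=P(B)v^{1-1/d}$ be the perimeter of a ball of volume $v$.

**Step 1: large convex sets.** Let $\omega_j\in\mathcal C_d$ with $|\omega_j|\to\infty$. Suppose that $D(\omega_j)/p(|\omega_j|)$ is bounded above. Then $\limsup D(\omega_j)/|\omega_j|\le0$, so Proposition 5 forces $r(\omega_j)\to\infty$. Proposition 4 and the isoperimetric inequality give
$$
D(\omega_j)\ge(\kappa-o(1))P(\omega_j)\ge(\kappa-o(1))\,p(|\omega_j|).\tag{12}
$$
Consequently, for each $\varepsilon\in(0,\kappa)$ there is $v_\varepsilon$ such that
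$$
D(\omega)\ge(\kappa-\varepsilon)\,p(|\omega|)\qquad\text{for all }\omega\in\mathcal C_d\text{ with }|\omega|>v_\varepsilon,\tag{13}
$$
because a sequence of counterexamples would contradict (12).

**Step 2: one component carries the volume.** Let $\Omega_j$ be as in the Theorem, and put $U_j=\sqrt{\lambda_j}\,\Omega_j$ and $V_j=|U_j|=\lambda_j^{d/2}$. Using $B$ as a competitor, we get from (1) and Proposition 4 that
$$
D(U_j)\le D(\sqrt{\lambda_j}B)+o\bigl(\lambda_j^{(d-1)/2}\bigr)=(\kappa+o(1))\,p(V_j).\tag{14}
$$
Let $\omega_j$ be a component of $U_j$ of largest volume, and let $v_j=|\omega_j|$. We claim that
$$
D(\omega_j)\le D(U_j)\qquad\text{and}\qquad v_j/V_j\to1.\tag{15}
$$

In case (a) there is nothing to prove. In case (b), $D$ is additive over components and positive on each of them by Lemma 1(i). This gives the first claim.

For the second we separate small and large components, as in [1]. Fix $\varepsilon\in(0,\kappa)$. Bounded volume implies bounded inradius, so Proposition 5 gives $c_\varepsilon>0$ such that $D(\omega)\ge c_\varepsilon|\omega|$ for all $\omega\in\mathcal C_d$ with $|\omega|\le v_\varepsilon$. By (14), the components of volume at most $v_\varepsilon$ have total volume $O(p(V_j))=o(V_j)$. Every other component $\omega$ satisfies (13), and $p(|\omega|)\ge P(B)v_j^{-1/d}|\omega|$. Summing over these components gives
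$$
D(U_j)\ge(\kappa-\varepsilon)(1-o(1))\,(V_j/v_j)^{1/d}\,p(V_j).
$$
Comparing with (14) and letting $\varepsilon\to0$ proves (15).

**Step 3: conclusion.** By (14) and (15), Step 1 applies to $\omega_j$, and
$$
(\kappa-o(1))\,p(V_j)\le(\kappa-o(1))P(\omega_j)\le D(\omega_j)\le D(U_j)\le(\kappa+o(1))\,p(V_j).\tag{16}
$$
In particular $D(U_j)=D(\sqrt{\lambda_j}B)+o(\lambda_j^{(d-1)/2})$. The value $M(\lambda)$ is finite, by (F1) in the Dirichlet case, so almost optimizers exist along every sequence $\lambda_j\to\infty$. Thus (1) gives (2).

By (15) and (16), the component $\Omega_j'=\lambda_j^{-1/2}\omega_j$ of $\Omega_j$ satisfies
$$
|\Omega_j'|\to1,\qquad P(\Omega_j')\to P(B).
$$
Its John semiaxes satisfy $a_1\cdots a_d\asymp1$ and $a_2\cdots a_d\lesssim P(\Omega_j')\lesssim1$. Hence $a_1\gtrsim1$ and $a_d\lesssim1$, so Blaschke's theorem applies after translations. Every subsequential limit has volume $1$ and perimeter $P(B)$, and is therefore a ball. So, after suitable translations,
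$$
(1-o(1))B\subset\Omega_j'\subset(1+o(1))B .
$$
The remaining components of $\Omega_j$ have total volume $o(1)$, so their inradii tend to zero uniformly. It follows that $\|\delta_{\Omega_j}-\delta_B\|_\infty\to0$. ∎

**Remark.** We did not need the inequality $\gamma_d<1$ of [2], but the same argument recovers it. If it failed, there would be exponents $\beta_j\in[\frac12,1)$ with $\beta_j\to1$ and sets $\Omega_j\in\mathcal C_d$ with $D_{\beta_j}(\Omega_j)<0$. Use the exponent $\beta_j$ on $\Omega_j$ and the exponent $1$ on limit sets. Lemma 2 still holds, because the functions $G$ in (7) converge uniformly. Lemma 1(ii), and Lemma 3 with $\alpha=\frac12$, hold with constants independent of $j$. Along a subsequence the inradii either tend to infinity or stay bounded. The proof of Proposition 4 or 5 then gives $D_{\beta_j}(\Omega_j)>0$ for large $j$ in that subsequence, a contradiction.
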